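\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sln}{\mathfrak{sl}(N)}

\begin{document}

\title{Minimal link diagrams beyond the homogeneous case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every locally twisted link diagram is minimal, which removes the homogeneity hypothesis from a theorem of Alekseev. More generally, a diagram is minimal whenever the Morton--Franks--Williams inequality is sharp for it and no two of its Seifert circles are joined by crossings of both signs. Such a diagram minimizes the numbers of positive and of negative crossings separately. The proof uses the extreme homological degree of $\sln$ Khovanov--Rozansky homology for large $N$.
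\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing minimal diagrams. A link diagram is \emph{minimal} if no diagram of the same link has fewer crossings. All our links and diagrams are oriented, and $c_+(D)$ and $c_-(D)$ are the numbers of positive and negative crossings of $D$. We call $D$ \emph{strongly minimal} if every diagram $D'$ of the same link satisfies
\[
c_+(D')\ge c_+(D)\qquad\text{and}\qquad c_-(D')\ge c_-(D).
\]

Few classes of diagrams are known to be minimal by inspection. Among them are the adequate diagrams \cite{Thi88}, which include the reduced alternating ones, and the reduced Montesinos diagrams \cite{LT88}. In \cite{Al20}, I.~Alekseev introduced \emph{locally twisted} diagrams, which are assembled from braids containing enough twisting (see Section~\ref{sec:lt}). He showed that the Morton--Franks--Williams (MFW) inequality is sharp for all of them. His main theorem says that they are minimal provided that they are also homogeneous in the sense of P.~R.~Cromwell \cite{Cr89}. We remove this assumption and strengthen the conclusion.

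\begin{Theorem}\label{T1}
Every locally twisted link diagram is strongly minimal.
\end{Theorem}

The particular form of the braids turns out to be irrelevant. Call a diagram \emph{sign-coherent} if no two of its Seifert circles are joined both by a positive and by a negative crossing. Homogeneity asks that every cycle of the Seifert graph have edges of one sign, whereas sign-coherence asks this only of the cycles of length two. Locally twisted diagrams are sign-coherent.

\begin{Theorem}\label{T2}
Every sign-coherent diagram for which the MFW inequality is sharp is strongly minimal.
\end{Theorem}

Some condition on signs is needed: the inequality is sharp for the closure of the two-strand braid $\sigma_1\sigma_1^{-1}$.

Our method also applies to diagrams for which the MFW inequality is not sharp. Let $D^+$ be obtained from $D$ by smoothing all negative crossings, and $D^-$ by smoothing all positive ones. We call the connected components of the diagrams $D^+$ and $D^-$ the \emph{pieces} of $D$.

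\begin{Theorem}\label{T3}
Let $D$ be a sign-coherent diagram. Suppose that each piece $Q$ of $D$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] the MFW inequality is sharp for $Q$;
\item[(b)] $Q$ is adequate and contains every crossing of $D$ that joins two Seifert circles of $Q$.
\end{enumerate}
Then $D$ is strongly minimal.
\end{Theorem}

The second half of (b) is automatic if $D$ is homogeneous. All pieces of a reduced alternating diagram satisfy (b), and Theorem~\ref{T3} allows such pieces to be combined with, for instance, torus braids.

We list some consequences. The first is immediate, and is an analog of Tait's writhe conjecture.

\begin{Corollary}
If a link has a diagram as in Theorem~\ref{T1}, \ref{T2} or \ref{T3}, then all its minimal diagrams have the same writhe.
\end{Corollary}

A diagram is \emph{special} if none of its Seifert circles has crossings on both sides. For such diagrams our condition on signs is exactly the right one.

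\begin{Corollary}\label{C:special}
Let $D$ be a special diagram in which no two Seifert circles are joined by exactly one crossing. Then $D$ is minimal if and only if it is sign-coherent.
\end{Corollary}

To \emph{double} a crossing is to replace $\sigma^{\pm1}$ by $\sigma^{\pm2}$. To \emph{triple} it is to replace it by a row of three crossings of the same sign in which the two bigons are Seifert circles. The next statement extends the corollaries in \cite{Al20} on connected sums, on doubling, and on $1$-regularity in the sense of \cite{Mal18}.

\begin{Corollary}\label{C:closure}
Let $D$ be obtained from diagrams as in Theorems~\ref{T1}--\ref{T3} by any sequence of doublings, triplings and connected sums. Then $D$ is strongly minimal. Moreover, every connected sum of the link of $D$ with an arbitrary link has crossing number at least $c_+(D)+c_-(D)$.
\end{Corollary}

\subsection{Related results}

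A diagram is \emph{optimal} if it has the least number of Seifert circles among all diagrams of its link. Sharpness of the MFW inequality implies optimality. K.~Murasugi observed that optimal homogeneous diagrams are minimal \cite[Proposition~7.4]{Mur91}, and this is how \cite{Al20} passes from sharpness to minimality. So the minimality statements in Theorems~\ref{T1} and~\ref{T2} are new for diagrams that are not homogeneous.

Sharpness itself was characterized for closed positive braids by J.~Gonz\'alez-Meneses and P.~M.~G.~Manch\'on \cite{GM14}, for all positive diagrams by Alekseev \cite{Al22}, and for alternating diagrams by Y.~Diao, G.~Hetyei and P.~Liu \cite{DHL19}. See also K.~Nakagane's full-twist formula \cite{Nak20}. The characterizations in \cite{GM14,Al22} describe the positive pieces allowed in condition~(a). Our induction in Section~\ref{sec:pos} is a homological version of the one behind \cite{GM14}.

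The idea of bounding crossing numbers by homological degrees is due to M.~Khovanov \cite[Section~7.7]{Kh00}; see also \cite{Tag17}. In Khovanov homology the bound is attained exactly for adequate diagrams. We use $\sln$ homology with $N$ large instead. Estimates of MFW type for this homology go back to H.~Wu \cite{Wu08}. The clasp move of Section~\ref{sec:clasp} is a positive variant of P.~Vogel's move \cite{Vo90}; L.~Buchanan used a similar move to study the Jones polynomial \cite{Bu23}. Labeling the faces of a diagram by vector spaces, as in Section~\ref{sec:lab}, is familiar from \cite{STZ17}, and for closed braids it amounts to the classical description of the Hecke algebra by flags.

\subsection{Discussion}

Here is a simple family of examples. Let $G$ be a simple plane bipartite graph whose edges carry integers $m_e$ with $|m_e|\ge2$. Draw a small circle around each vertex, oriented according to its color, and join the circles by the braid $\sigma^{m_e}$ along each edge $e$. The resulting diagram is locally twisted, so its link has crossing number $\sum|m_e|$ for every choice of signs. The theorem of \cite{Al20} covers the case where the sign is constant on each block of $G$. If some cycle of $G$ has exactly one negative edge, then the diagram is neither homogeneous nor adequate. The link is then not adequate either, because all minimal diagrams of an adequate link are adequate \cite{Thi88}.

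Murasugi's argument does not extend to these examples. It needs equality in Morton's bound $\deg_zP\le c-s+1$ for the skein polynomial of a diagram with $c$ crossings and $s$ Seifert circles \cite{Mor86}. Let $G$ be a $4$-cycle with two positive and two negative edges. By the skein relation and Morton's bound, the coefficient of $z^{c-s+1}$ changes only by a unit when some $|m_e|\ge2$ is lowered by one. When all $|m_e|$ equal $1$, the link is a two-component unlink and this coefficient is zero. So the bound is strict.

We do not obtain the full analog of Murasugi's statement.

\begin{question}
Is every optimal sign-coherent diagram minimal?
\end{question}

The answer is yes if the diagram is homogeneous, and by Theorem~\ref{T2} if its optimality is detected by the MFW inequality. It is also yes for special diagrams, by Corollary~\ref{C:special}, since no two Seifert circles of an optimal diagram are joined by exactly one crossing \cite{MP93}. The general case is left open here.

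Section~2 contains the definitions and the clasp move. In Section~3 we recall the two invariants and reduce strong minimality to the nonvanishing of one homology group. Section~4 treats positive diagrams. In Section~5 we show that smoothing all crossings between two Seifert circles of a positive diagram preserves sharpness. Section~6 completes the proofs.

\section{Diagrams}

\subsection{Regions, faces and bundles}

Diagrams lie on $S^2$ and may be disconnected. We write $s(D)$ for the number of Seifert circles, $w(D)=c_+(D)-c_-(D)$ for the writhe, and $D^*$ for the mirror image. Smoothing always means oriented smoothing. As usual, $D_+$, $D_-$ and $D_0$ denote diagrams that differ at one place, where they have a positive crossing, a negative crossing and its smoothing.

Record each crossing by a short arc joining two Seifert circles. A \emph{region} is a component of the complement of the Seifert circles. The arcs cut the regions into \emph{faces}, which correspond to the components of the complement of the diagram. A face \emph{touches} a circle if its boundary contains a segment of that circle. A boundary circle of a region $R$ is \emph{lower} if $R$ lies on its left, and \emph{upper} if $R$ lies on its right.

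A crossing in $R$ joins a lower circle to an upper one. The faces on the two sides of its arc are its \emph{rear} face, between the two incoming edges, and its \emph{front} face, between the two outgoing edges. Each of them touches both circles.

A \emph{bundle} is the set of all crossings joining two given Seifert circles, provided this set is nonempty. A bundle lies in one region. Thus $D$ is sign-coherent if the sign is constant on each bundle.

\subsection{Locally twisted diagrams}\label{sec:lt}

We recall the definition from \cite{Al20}. Let $r\in\{1,-1\}^{n-1}$, and consider a word on $n$ strands in which each $\sigma_i$ occurs only with exponent $r_i$. Let $\{i,\dots,j-1\}$ be a maximal interval on which $r$ is constant. The letters with indices in this interval form a word on the strands $i,\dots,j$, called a \emph{uniform layer}. The word is \emph{locally twisted} if, for some such $r$, every uniform layer has the form $v_1v_2v_3$, where $v_1$ and $v_3$ both represent $\Delta^{r_i}$. Here $\Delta$ is the positive half twist on the strands of the layer.

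\begin{definition}
A diagram is \emph{locally twisted} if its crossings lie in disjoint rectangles, each containing the braid diagram of a locally twisted word, and no two Seifert circles pass together through more than one rectangle.
\end{definition}

In such a diagram, a bundle consists of the occurrences of one generator in one rectangle. Hence the diagram is sign-coherent. Its mirror image is again locally twisted.

\subsection{The clasp move}\label{sec:clasp}

A \emph{defect} is an arc in a face that joins two distinct Seifert circles, both lower or both upper for the region containing the face.

\begin{Lemma}\label{L:nodefect}
A region without defects is a disk, or an annulus bounded by one lower and one upper circle. A diagram without defects is a closed braid diagram.
\end{Lemma}

\begin{proof}
Each face of the region touches at most one lower and at most one upper circle. If the region has no crossings, it is a single face. Otherwise, the two faces adjacent to any crossing touch the same two circles. Since the region is connected, all its faces touch these two circles and no others. If this holds for all regions, the Seifert circles are concentric and run in the same direction.
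\end{proof}

Let $Q$ be a positive diagram with a defect. Vogel's move pushes one strand along the defect and over the other strand. It gives a diagram $Q^\natural$ of the same link with one new crossing of each sign. The two Seifert circles of the defect are replaced by their band sum and by a small circle bounding the new bigon, and both new crossings join the small circle to the band sum. The other circles are unchanged.

Switching the new negative crossing gives a positive diagram $\widetilde Q$. We call the passage from $Q$ to $\widetilde Q$ a \emph{clasp move}. Smoothing that crossing instead gives a positive diagram $Q'$ with an added positive curl, where
\[
s(Q')=s(Q)-1,\qquad s(\widetilde Q)=s(Q^\natural)=s(Q).
\]

Call two Seifert circles \emph{incompatible} if they are both lower or both upper for the annulus between them. The move replaces two incompatible circles by two compatible ones. Every other circle is incompatible with as many of the new two as of the old two. So a clasp move lowers the number of incompatible pairs by one (see \cite{Vo90} and \cite[Section~2]{BB05}), and every sequence of clasp moves terminates.

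\section{The skein polynomial and $\sln$ homology}

\subsection{The Morton--Franks--Williams inequality}

The skein polynomial $P(D)\in\ZZ[v^{\pm1},z^{\pm1}]$ is the link invariant with $v^{-1}P(D_+)-vP(D_-)=zP(D_0)$ and value $1$ on the unknot. By \cite{Mor86,FW87}, every exponent of $v$ in $P(D)$ lies between $w(D)-s(D)+1$ and $w(D)+s(D)-1$. The MFW inequality is \emph{sharp} for $D$ if both of these exponents occur. Put
\[
E(D)=(-z)^{s(D)-1}\cdot\bigl(\text{coefficient of }v^{w(D)+s(D)-1}\text{ in }P(D)\bigr).
\]
Then the inequality is sharp for $D$ if and only if $E(D)\ne0$ and $E(D^*)\ne0$. The following properties are immediate.
\begin{enumerate}
\item[(E1)] $E$ is multiplicative under split union and equals $1$ on diagrams without crossings.
\item[(E2)] $E(D_+)=E(D_-)+zE(D_0)$.
\item[(E3)] $E(D)$ depends only on the link, on $w(D)$ and on $s(D)$. It vanishes if the link has a diagram with a smaller value of $w+s$.
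\end{enumerate}
In particular, $E$ vanishes on a diagram with a positive curl. Applying (E2) to the new negative crossing of $Q^\natural$, we find that a clasp move preserves $E$:
\begin{equation}\label{e:claspE}
E(\widetilde Q)=E(Q).
\end{equation}

\subsection{Khovanov--Rozansky homology}

We use the following known facts. Our $q$-grading is opposite to that of \cite{KR08}, and $q^jW$ is the graded space $W$ shifted up by $j$. We allow diagrams to have \emph{singular crossings}, the wide edges of \cite{KR08}. These do not count towards $c_\pm$ or $w$. We write $D_\times$ for the result of making the distinguished crossing of $D_\pm$ singular.

\begin{enumerate}
\item[(K1)] For each $N\ge1$, there is a complex $C_N(D)$ of finite-dimensional graded $\mathbb Q$-vector spaces \cite{KR08}. It is the total complex of a cube of resolutions, with one direction for each nonsingular crossing. In the direction of a positive or a negative crossing it has, respectively, the form
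\[
q^{N-1}C_N(D_0)\to q^{N}C_N(D_\times)\qquad\text{or}\qquad q^{-N}C_N(D_\times)\to q^{1-N}C_N(D_0),
\]
with the term $C_N(D_0)$ placed in homological degree $0$. So its homology $H_N^i(D)$ vanishes unless $-c_-(D)\le i\le c_+(D)$.

\item[(K2)] For diagrams without singular crossings, $H_N$ is an invariant of the oriented link \cite{KR08}. The homology of a split union is the tensor product of the homologies. The homology of the unknot lies in degree $i=0$ and has graded dimension $[N]=q^{N-1}+q^{N-3}+\dots+q^{1-N}$.

\item[(K3)] For every link $L$ and $M\le N$, one has $\dim H^i_M(L)\le\dim H^i_N(L)$. Indeed, a spectral sequence leads from $H_N(L)$ to a deformed homology \cite{Wu09}, and for a deformation with a root of multiplicity $M$ the latter contains $H_M(L)$ as a summand, with the same homological grading \cite[Theorem~1]{RW16}. The space $H_1(L)$ is one-dimensional and lies in degree $0$, and $H_2$ is Khovanov homology up to conventions \cite{KR08}. If $D$ is adequate, then $H_2^{c_+(D)}(D)\neq0$ \cite[Section~7.7]{Kh00}.
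\end{enumerate}
Fact (K3) is needed only for condition (b) of Theorem~\ref{T3} and for the last assertion of Corollary~\ref{C:closure}.

It is convenient to count homological degrees from the top. Put
\[
G_N^k(D)=q^{-Nw(D)}H_N^{c_+(D)-k}(D),\qquad K_N(D)=\sum_{k\ge0}u^k\dim_qG_N^k(D),\qquad T_N(D)=G_N^0(D),
\]
where $\dim_q$ is the graded dimension. We often omit $N$. If $D$ and $D'$ represent the same link, then
\begin{equation}\label{e:inv}
K(D')=u^{c_+(D')-c_+(D)}\,q^{-N(w(D')-w(D))}K(D).
\end{equation}
Thus a positive curl multiplies $K$ by $uq^{-N}$, and adding two crossings by a second Reidemeister move multiplies it by $u$.

By (K1), there are long exact sequences of graded spaces
\begin{gather}
\cdots\to q^{-1}G^k(D_0)\to G^k(D_\times)\to G^k(D_+)\to q^{-1}G^{k-1}(D_0)\to\cdots,\label{e:les+}\\
\cdots\to G^k(D_\times)\to q\,G^k(D_0)\to G^k(D_-)\to G^{k-1}(D_\times)\to\cdots.\label{e:les-}
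\end{gather}
For Laurent polynomials in $u$ and $q$, write $X\preceq Y$ if $Y-X=(1+u)Z$, where $Z$ has nonnegative coefficients. Counting dimensions in \eqref{e:les+} and \eqref{e:les-} gives
\begin{align*}
K(D_+)&\preceq K(D_\times)+uq^{-1}K(D_0),& K(D_\times)&\preceq K(D_+)+q^{-1}K(D_0),\\
K(D_-)&\preceq uK(D_\times)+qK(D_0),& K(D_\times)&\preceq u^{-1}K(D_-)+qK(D_0).
\end{align*}
Eliminating $D_\times$, we obtain
\begin{align}
K(D_+)&\preceq u^{-1}K(D_-)+(q+uq^{-1})K(D_0),\label{e:sk+}\\
K(D_-)&\preceq uK(D_+)+(q+uq^{-1})K(D_0).\label{e:sk-}
\end{align}

\subsection{Reduction to a nonvanishing statement}

By (K1) and (K2), if $T_N(D)\ne0$, then every diagram of the same link has at least $c_+(D)$ positive crossings. Equivalently,
\begin{equation}\label{e:vanish}
T_N(D)=0\quad\text{if the link of $D$ has a diagram with fewer positive crossings.}
\end{equation}

\begin{definition}
A diagram $D$ is \emph{stably adequate} if $T_N(D)\ne0$ and $T_N(D^*)\ne0$ for all sufficiently large $N$.
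\end{definition}

Applying \eqref{e:vanish} to $D$ and to $D^*$ gives the following.

\begin{Proposition}\label{P:red}
Stably adequate diagrams are strongly minimal.
\end{Proposition}

We will show that the diagrams in Theorems~\ref{T1}--\ref{T3} are stably adequate.

\section{Positive diagrams}\label{sec:pos}

This section shows that for a positive diagram, the leading term of $E$ gives a nonzero part of $T_N$.

\begin{Lemma}\label{L:words}
By braid relations and far commutativity, every nonempty positive braid word can be transformed into a word that contains some $\sigma_i\sigma_i$, or into a word whose generator of largest index occurs exactly once.
\end{Lemma}

\begin{proof}
We use the word property of the symmetric group \cite[Theorem~3.3.1]{BjB05}. If the word is not a reduced expression of its permutation, these relations lead to a square. If it is reduced, they lead to any other reduced expression. A nontrivial permutation has a reduced expression in which the largest generator occurs once.
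\end{proof}

Suppose that a positive diagram $Q$ contains the braid $\sigma\sigma$. Let $Q_1$ and $Q_2$ be obtained by smoothing one and both of these crossings. Switching one of them gives $Q_2$ after a second Reidemeister move. So (E2), \eqref{e:inv} and \eqref{e:sk+} give
\begin{equation}\label{e:square}
E(Q)=E(Q_2)+zE(Q_1),\qquad K(Q)\preceq K(Q_2)+(q+uq^{-1})K(Q_1).
\end{equation}

\begin{Proposition}\label{P:pos}
Let $Q$ be a positive diagram with $s$ Seifert circles. Then $E(Q)$ is a polynomial in $z$ with nonnegative coefficients, and the following hold.
\begin{enumerate}
\item[(i)] If $E(Q)$ has leading term $\ell z^m$, then for all large $N$,
\[
K_N(Q)=\ell\,q^{(N-1)s+m}+\text{terms of lower degree in }q.
\]
In particular, $T_N(Q)\neq0$, and its highest $q$-degree is $(N-1)s+m$.
\item[(ii)] If $E(Q)=0$, then $\deg_qK_N(Q)-sN\to-\infty$ as $N\to\infty$.
\end{enumerate}
\end{Proposition}

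\begin{proof}
In either case the conclusion implies $\deg_qK_N(Q)\le sN+O(1)$.

We use the following observation. Let $X\preceq Y$, where $X$ has nonnegative coefficients. Then $\deg_qX\le\deg_qY$. If moreover the leading coefficient of $Y$ with respect to $q$ does not involve $u$, then $X$ and $Y$ have the same leading term. Indeed, $(1+u)Z\le Y$ coefficientwise, so $Z$ has no terms in that $q$-degree or above.

We argue by lexicographic induction on $s$, the number of incompatible pairs of Seifert circles, and the number of crossings.

\emph{Case 1: $Q$ has a defect.} Apply \eqref{e:sk-} to the new negative crossing of $Q^\natural$. By \eqref{e:inv}, this gives
\[
uK(Q)\preceq uK(\widetilde Q)+(q+uq^{-1})\,uq^{-N}K(Q').
\]
Divide by $u$. Since $s(Q')=s-1$, the last term has $q$-degree at most $(s-2)N+O(1)$ by induction. The statement holds for $\widetilde Q$ by induction. By \eqref{e:claspE} and the observation, it holds for $Q$.

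\emph{Case 2: $Q$ has no defect.} Then $Q$ is the closure of a positive braid word. If the word is empty, then $E(Q)=1$ and $K(Q)=[N]^s$, as required. Otherwise we apply Lemma~\ref{L:words}. Its transformations change neither $E$ nor $K$.

Suppose that the largest generator occurs once. Destabilization gives a positive diagram $Q''$ of the same link with one crossing and one Seifert circle fewer. Then $E(Q)=0$ by (E3), and $K(Q)=uq^{-N}K(Q'')$ has $q$-degree at most $(s-2)N+O(1)$.

Suppose that the word contains a square. We use \eqref{e:square} and the induction hypothesis for $Q_1$ and $Q_2$. If $E(Q_1)=E(Q_2)=0$, we get (ii). Otherwise, let $\ell z^m$ be the leading term of $E(Q_2)+zE(Q_1)$. For large $N$, the leading term of $K(Q_2)+qK(Q_1)$ is $\ell q^{(N-1)s+m}$, since all coefficients are nonnegative. The remaining summand $uq^{-1}K(Q_1)$ has lower degree than $qK(Q_1)$. The observation gives (i).
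\end{proof}

\section{Smoothing a bundle}\label{sec:lab}

The goal of this section is the following statement. Its first assertion is known \cite[Theorem~8.3]{MP93}, and comes out of the proof of the second.

\begin{Proposition}\label{P:bundle}
Let $Q$ be a positive diagram with $E(Q)\neq0$, and let $S$ be a bundle of $Q$. Then $|S|\ge2$, and the diagram $Q-S$ obtained by smoothing all crossings of $S$ satisfies $E(Q-S)\ne0$.
\end{Proposition}

\subsection{Labelings}

\begin{definition}
A \emph{labeling} of a diagram with $s$ Seifert circles assigns to each face $f$ a subspace $V_f\subseteq\CC^s$, subject to three conditions:
\begin{enumerate}
\item[(L1)] if an edge has $f$ on its left and $g$ on its right, then $V_g$ is a hyperplane in $V_f$;
\item[(L2)] the rear and front faces of each crossing have different labels;
\item[(L3)] the labels span $\CC^s$ and have zero intersection.
\end{enumerate}
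\end{definition}

By (L1), the labels within one region have the same dimension. For the closure of $\sigma_{i_1}\cdots\sigma_{i_n}$ on $s$ strands, numbered from the right, a labeling is the same as a \emph{closed chain}. This is a sequence of complete flags $F^0,F^1,\dots,F^n=F^0$ in $\CC^s$ such that $F^{j-1}$ and $F^j$ differ exactly in their members of dimension $i_j$.

\begin{Lemma}\label{L:flags}
A closed positive braid diagram $Q$ has a labeling if and only if $E(Q)\ne0$.
\end{Lemma}

\begin{proof}
The existence of a closed chain is clearly unaffected by far commutativity. For the braid relation, pass to the three-dimensional subquotient involved, so that a flag is a point on a line in a projective plane. A chain of type $\sigma_i\sigma_{i+1}\sigma_i$ from $(p,l)$ to $(p',l')$ exists if and only if $p\notin l'$ and $p'\notin l$. The same condition describes chains of type $\sigma_{i+1}\sigma_i\sigma_{i+1}$.

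Now use Lemma~\ref{L:words} and induction on the length. The empty word has a closed chain, and $E=1$. If the largest generator occurs once, there is no closed chain, and $E=0$. Finally, two flags are joined by a chain of type $\sigma_i\sigma_i$ if and only if they are equal or differ exactly in dimension $i$. So if $Q$ contains a square, it has a labeling if and only if $Q_1$ or $Q_2$ does. By \eqref{e:square} and the nonnegativity in Proposition~\ref{P:pos}, the condition $E\neq0$ obeys the same rule.
\end{proof}

\begin{Lemma}\label{L:undo}
Let $\widetilde Q$ be obtained from $Q$ by a clasp move. Every labeling of $\widetilde Q$ induces a labeling of $Q$, in which the faces at each crossing of $Q$ keep their labels.
\end{Lemma}

\begin{proof}
Let $f$ be the face containing the defect, and let $g$ and $h$ be the faces across the two edges that the defect joins. The move cuts $f$ into faces $f'$ and $f''$, which may coincide, and creates a bigon $o$. At both new crossings, the rear and front faces are $g$ and $h$ in some order. The other two faces are $o$ and one of $f'$, $f''$.

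Suppose that $f$ is on the left of both edges. By (L1) and (L2),
\[
V_{f'}=V_g+V_h=V_{f''},\qquad V_o=V_g\cap V_h.
\]
If $f$ is on the right, the sum and the intersection are interchanged. So we may give $f$ the common label of $f'$ and $f''$ and forget $o$. This changes neither the span nor the intersection of all labels.
\end{proof}

\subsection{Labels along a bundle}

The next lemma is where condition (L3) enters.

\begin{Lemma}\label{L:cell}
Let $Q$ be a labeled diagram, and let $S$ be a bundle in a region $R$ with lower circle $C$ and upper circle $C'$. Suppose that all defects of $Q$ lie in $R$. Let $e\in S$, and let $e'$ be the next crossing of $S$ along $C$, so that $e'=e$ if $|S|=1$. Then the front face $f$ of $e$ and the rear face $f'$ of $e'$ have the same label.
\end{Lemma}

\begin{proof}
Let $s=s(Q)$, and let $k$ be the dimension of the labels in $R$. By Lemma~\ref{L:nodefect}, the regions behind an upper circle $X$ of $R$ form a sequence of annuli followed by a disk. Let $n_X$ be the number of Seifert circles in this sequence, including $X$. The disk is a single face. Its label $A_X$ has dimension $k+n_X$. Every face of an annulus touches both its boundary circles. Hence $A_X$ contains the labels of all faces behind $X$, and of all faces of $R$ that touch $X$.

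Likewise, behind a lower circle $Y$ of $R$ we find $n_Y$ circles and a disk with a label $B_Y$ of dimension $k-n_Y$. It is contained in the labels of all faces behind $Y$, and of all faces of $R$ that touch $Y$.

Since $R$ contains a crossing, each of its faces touches both an upper and a lower circle. It follows that every label of $Q$ lies in some $A_X$ and contains some $B_Y$. Thus (L3) gives
\[
\sum_XA_X=\CC^s,\qquad\bigcap_YB_Y=0,\qquad\text{while}\qquad s=\sum_Xn_X+\sum_Yn_Y.
\]

Call a list $X_1,X_2,\dots$ of distinct upper circles of $R$ \emph{connected} if, for each $j\ge2$, some face of $R$ touches both $X_j$ and an earlier circle of the list. Every connected list extends to a connected list of all upper circles, because $R$ is connected and the two faces adjacent to a crossing touch a common upper circle. For such a complete list, put
\[
d_j=\dim\bigl(A_{X_j}\cap(A_{X_1}+\dots+A_{X_{j-1}})\bigr)\qquad(j\ge2).
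\]
This intersection contains the label of a face of $R$, so $d_j\ge k$. Adding the subspaces one at a time, we get
\begin{equation}\label{e:count}
s=k+\sum_Xn_X-\sum_{j\ge2}(d_j-k).
\end{equation}
Intersect the subspaces $B_Y$ one at a time along a connected list of lower circles. At each step, the next $B_Y$ and the previous intersection lie in a common $k$-dimensional label, so the dimension drops by at most $n_Y$. Hence $k\le\sum_Yn_Y$, that is, $k+\sum_Xn_X\le s$. By \eqref{e:count}, we have $d_j=k$ for every $j$ and every connected list.

Now walk along $C$ from $e$ to $e'$. The crossings met on the left of $C$ strictly between them join $C$ to upper circles $Z_1,\dots,Z_r$, all different from $C'$. If $r=0$, then $f=f'$. Otherwise, consecutive circles $Z_i$ touch a common face, $f$ touches $Z_1$ and $C'$, and $f'$ touches $Z_r$ and $C'$. So the distinct circles $Z_i$ in order of first appearance, followed by $C'$, form a connected list. Therefore $A_{C'}\cap(A_{Z_1}+\dots+A_{Z_r})$ has dimension $k$. It contains both $V_f$ and $V_{f'}$, which are thus equal.
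\end{proof}

\subsection{Proof of Proposition~\ref{P:bundle}}

Let $C$ and $C'$ be the lower and the upper circle of $S$. First apply clasp moves at defects outside the region containing $S$, for as long as possible. The set $S$ remains a bundle under these moves. Indeed, such a move can merge $C$ only with a circle on the far side of $C$ from $C'$, and that circle shares no crossing with $C'$. The same holds with $C$ and $C'$ interchanged, and the new crossings are attached to a new circle. Call the result $Q^{(1)}$. Then apply arbitrary clasp moves until a closed positive braid $Q^{(2)}$ is reached.

By \eqref{e:claspE} and Lemma~\ref{L:flags}, the diagram $Q^{(2)}$ has a labeling. By Lemma~\ref{L:undo}, it induces a labeling of $Q^{(1)}$, to which Lemma~\ref{L:cell} applies. If $|S|=1$, that lemma contradicts (L2). So $|S|\ge2$.

In $Q^{(2)}$, the crossings of $S$ are some of the occurrences of one generator $\sigma_k$. Their cyclic order is the same as in $Q^{(1)}$, since band sums preserve the cyclic order of points on a circle. Write the braid word cyclically as
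\[
\sigma_k\,\beta_1\,\sigma_k\,\beta_2\cdots\sigma_k\,\beta_m,
\]
where the displayed letters are the crossings of $S$. By Lemma~\ref{L:cell}, the part of the closed chain corresponding to $\beta_j$ begins and ends with flags that have the same $k$-dimensional member $U_j$.

Choose a subspace $W\subset\CC^s$ complementary to all the $U_j$, and a complement $U$ of $W$. Let $\pi$ be the projection onto $U$ along $W$. Let $g_j$ be the automorphism of $\CC^s$ that equals $\pi$ on $U_j$ and the identity on $W$. Apply $g_j$ to all flags in the part of the chain corresponding to $\beta_j$.

Let $F$ be the last flag for $\beta_j$ and $F'$ the first flag for $\beta_{j+1}$, with $j$ taken modulo $m$. Then $F_k=U_j$, $F'_k=U_{j+1}$, and $F_i=F'_i$ for $i\ne k$. Therefore
\[
g_jF_i=g_{j+1}F'_i=
\begin{cases}
\pi(F_i)&\text{if }i<k,\\
U&\text{if }i=k,\\
U\oplus(F_i\cap W)&\text{if }i>k.
\end{cases}
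\]
So the transformed parts fit together into a closed chain for $\beta_1\cdots\beta_m$. By Lemma~\ref{L:flags}, we have $E(Q^{(2)}-S)\ne0$.

Smoothing crossings does not change the Seifert circles and does not destroy defects. Hence the same sequence of clasp moves takes $Q-S$ to $Q^{(2)}-S$. By \eqref{e:claspE}, we conclude that $E(Q-S)\ne0$. \qed

\section{Proofs of the main results}

\subsection{Restoring the negative crossings}

For a graded space, let $\deg$ denote its highest $q$-degree, with $\deg0=-\infty$. For a set $S$ of negative crossings of $D$, let $D_S^+$ be the positive diagram obtained by switching the crossings of $S$ and smoothing all other negative crossings. Thus $D^+_\varnothing=D^+$. We write $D_e^+$ if $S=\{e\}$.

\begin{Lemma}\label{L:restore}
Let $D$ be any diagram. If $T_N(D^+)\ne0$ and $\deg T_N(D_e^+)\le\deg T_N(D^+)$ for every negative crossing $e$ of $D$, then $T_N(D)\ne0$.
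\end{Lemma}

\begin{proof}
Let $D_e^\times$ be obtained from $D_e^+$ by making $e$ singular. The space $T(D)$ is the cokernel of the last differential of the cube. The last vertex of the cube is the resolution in which all positive crossings are singular and all negative ones are smoothed. One edge enters it for each crossing.

The quotient of this vertex by the images of the edges at positive crossings is $q^{c_-(D)}T(D^+)$. The edge at a negative crossing $e$ is the last component of the chain map that induces $T(D_e^\times)\to q\,T(D^+)$ in \eqref{e:les-}. Hence
\[
T(D)\cong q^{c_-(D)}\operatorname{coker}\Bigl(\bigoplus_eq^{-1}T(D_e^\times)\to T(D^+)\Bigr).
\]
By \eqref{e:les+}, the sequence $q^{-1}T(D^+)\to T(D_e^\times)\to T(D_e^+)$ is exact. So the hypothesis gives $\deg T(D_e^\times)\le\deg T(D^+)$. Because of the shift $q^{-1}$, the highest-degree part of $T(D^+)$ survives in the cokernel.
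\end{proof}

\begin{Proposition}\label{P:main}
Let $D$ be sign-coherent. Suppose that each connected component $Q$ of $D^+$ satisfies $E(Q)\ne0$ or condition {\rm(b)} of Theorem~\ref{T3}. Then $T_N(D)\ne0$ for all large $N$.
\end{Proposition}

\begin{proof}
Let $N$ be large. By Proposition~\ref{P:pos}(i) or by (K3), each $T_N(Q)$ is nonzero. By (K2), so is their tensor product $T_N(D^+)$. We check the remaining hypothesis of Lemma~\ref{L:restore} for each negative crossing $e$.

Suppose that $e$ joins Seifert circles in different components of $D^+$. Then $e$ is a nugatory positive crossing of $D_e^+$, and $T_N(D_e^+)=0$ by \eqref{e:vanish}.

Suppose that $e$ joins two Seifert circles of one component $Q$. Then (b) fails for $Q$, so $E(Q)\ne0$. The diagram $D_e^+$ differs from $D^+$ only in that $Q$ is replaced by the diagram $Q_e$ with the additional positive crossing $e$. By sign-coherence, $\{e\}$ is a bundle of $Q_e$. Proposition~\ref{P:bundle} gives $E(Q_e)=0$. Since $s(Q_e)=s(Q)$, Proposition~\ref{P:pos} gives $\deg T_N(Q_e)<\deg T_N(Q)$ for large $N$. Tensoring with the other components gives the required inequality.
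\end{proof}

\subsection{Proofs of the theorems}

The hypothesis of each theorem is preserved by taking the mirror image. By Proposition~\ref{P:red}, it therefore suffices to check the hypothesis of Proposition~\ref{P:main}, and this also shows that the diagram is stably adequate. By (E1), that hypothesis holds if $D$ is sign-coherent and $E(D^+)\ne0$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Condition (a) implies $E(Q)\ne0$, so Proposition~\ref{P:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Applying (E2) at every negative crossing gives
\[
E(D)=\sum_S(-z)^{c_-(D)-|S|}E(D_S^+),
\]
where $S$ runs over all sets of negative crossings. Since $E(D)\ne0$, we have $E(D_S^+)\ne0$ for some $S$. By sign-coherence, $S$ is a union of bundles of $D_S^+$. Smooth these bundles one at a time. By Proposition~\ref{P:bundle}, $E$ remains nonzero. Hence $E(D^+)\ne0$.
\end{proof}

Theorem~\ref{T1} follows from Theorem~\ref{T2} and the sharpness result of \cite{Al20}. Here is a proof that does not use the latter.

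\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{e:square} and the nonnegativity in Proposition~\ref{P:pos}, a positive diagram containing $\sigma\sigma$ has $E\ne0$ if this is so after deleting one or both of these letters. Braid relations and far commutativity do not change $E$. So it suffices to reduce $D^+$ to a diagram without crossings by these operations.

In each rectangle, $D^+$ consists of the positive uniform layers. They occupy disjoint sets of strands, and each has the form $\Delta\beta\Delta$ with $\beta$ a positive word. If $\beta=\sigma_i\beta'$, write the first $\Delta$ as a positive word ending in $\sigma_i$ and delete one letter of the resulting square. This leaves $\Delta\beta'\Delta$. Repeating, we reach $\Delta\Delta$. Write this as a positive word for $\Delta$ followed by its reverse, and delete squares from the middle until nothing is left. Hence $E(D^+)\ne0$.
\end{proof}

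\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{C:special}]
Suppose that $D$ is sign-coherent. Each piece is a connected special diagram with crossings of one sign, and so is alternating. None of its bundles consists of a single crossing. By \cite[Theorem~1.1]{DHL19}, the MFW inequality is sharp for every such alternating diagram. So Theorem~\ref{T3} applies.

Suppose that $D$ is not sign-coherent. Then some bundle has two consecutive crossings $e$ and $e'$ of opposite signs. Its two circles have no crossings on their other sides. So the part of $D$ between $e$ and $e'$ is a tangle with four ends, two leading to $e$ and two to $e'$. Turning this tangle over removes both crossings.
\end{proof}

For the last corollary we need one more consequence of the exact sequences.

\begin{Lemma}\label{L:tri}
If $G^k(D_0)\ne0$, then $G^k(D_+)\ne0$ or $G^k(D_-)\ne0$.
\end{Lemma}

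\begin{proof}
Otherwise, \eqref{e:les+} and \eqref{e:les-} give degree-preserving surjections
\[
q^{-1}G^k(D_0)\to G^k(D_\times)\to q\,G^k(D_0).
\]
This is impossible for a nonzero finite-dimensional graded space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:closure}]
We show that the three operations preserve the condition $T_N\ne0$. They commute with taking the mirror image, so they then preserve stable adequacy. Let $T(D)\ne0$.

\emph{Doubling.} Let $D'$ be the result. Smoothing the new crossing gives $D$. Switching it gives a diagram that simplifies by a second Reidemeister move, and so has $T=0$ by \eqref{e:vanish}. Lemma~\ref{L:tri} gives $T(D')\ne0$.

\emph{Tripling.} Let $D'$ be the result, and let $D_0$ be the smoothing of the original crossing. Switching the middle crossing of the three gives a diagram $D''$ that reduces to $D$ by a second Reidemeister move. Thus $K(D'')=uK(D)$. Smoothing the middle crossing gives a diagram $D'_0$, which is $D_0$ with two curls of the sign of the original crossing.

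If this sign is positive, then $K(D'_0)$ is divisible by $u^2$. By \eqref{e:sk-},
\[
uK(D)\preceq uK(D')+(q+uq^{-1})K(D'_0).
\]
Comparing the coefficients of $u$ gives $T(D')\ne0$. If the sign is negative, then $T(D)$ is a quotient of $q\,T(D_0)$ by \eqref{e:les-}. Hence $T(D_0)\ne0$, and $T(D'_0)\ne0$ by \eqref{e:inv}. Since $T(D'')=0$, Lemma~\ref{L:tri} gives $T(D')\ne0$.

\emph{Connected sums.} Any connected sum $L\#L'$ is obtained from a disconnected diagram of $L\sqcup L'$ by inserting one nugatory crossing, whose sign may be chosen freely. So Lemma~\ref{L:tri} and (K2) show that
\begin{equation}\label{e:sum}
H_N^i(L)\ne0\ \text{ and }\ H_N^j(L')\ne0\quad\Longrightarrow\quad H_N^{i+j}(L\#L')\ne0\ \text{ or }\ H_N^{i+j+1}(L\#L')\ne0.
\end{equation}
Let $L$ and $L'$ have diagrams $D$ and $D'$ with $T_N\ne0$, and take $i=c_+(D)$ and $j=c_+(D')$. The second alternative is excluded by (K1). Hence $T_N(D\#D')\ne0$.

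This proves the first assertion. For the second, let $L$ be the link of a stably adequate diagram $D$, and let $L'$ be arbitrary. By (K3), we have $H_N^0(L')\ne0$. By \eqref{e:sum} and (K1), every diagram of $L\#L'$ has at least $c_+(D)$ positive crossings. The same argument for the mirror images shows that it has at least $c_-(D)$ negative crossings.
\end{proof}

\end{document}
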